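\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\xb}{{\bar\xi}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\pb}{\mathbf{p}}
\newcommand{\qb}{\mathbf{q}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\hb}{\mathbf{h}}
\newcommand{\mb}{\mathbf{m}}
\newcommand{\nb}{\mathbf{n}}
\newcommand{\Tpq}{\Theta_{\pb\qb}}
\newcommand{\Td}{\Theta_{\delta}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1.}\ }{\hfill$\diamond$\par\medskip}

\begin{document}

\title{Ernst equation, Liouville's theorem and the Pl\"ucker relation\\
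on hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the hyperelliptic theta quotients of Korotkin
solve the Ernst equation. Four vectors in $\C^2$ are attached to each point
of the curve. Liouville's theorem gives five of their six determinants, one
differentiation gives the sixth, and the Pl\"ucker relation between the six
is the Ernst equation.
\end{abstract}

\section{Introduction}

Theta functions became a tool for integrable equations in the 1970s, with the
finite-gap solutions of the Korteweg--de Vries equation (see \cite{DMN}).
In 1988 Korotkin \cite{Kor88} brought them to the Ernst equation
\begin{equation}\label{ernst0}
(\Ec+\bar\Ec)\,\Delta\Ec=2(\Ec_\zeta^2+\Ec_\rho^2),\qquad
\Delta=\partial_\zeta^2+\partial_\rho^2+\rho^{-1}\partial_\rho ,
\end{equation}
which governs stationary axisymmetric vacuum spacetimes. In the form given in
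\cite{KM,KKS}, his solutions are the quotients
\begin{equation}\label{sol0}
\Ec=\frac{\Tpq(\int_\xi^{\infty^+})}{\Tpq(\int_\xi^{\infty^-})}
\end{equation}
on a hyperelliptic curve with two moving branch points, $\xi=\zeta+i\rho$ and
$\xb$.

Several proofs are known. Korotkin \cite{Kor88}, and later Klein and Richter
\cite{KR}, build a matrix $\Phi$ from Baker--Akhiezer functions. They control
the singularities of $\Phi$ and $\Phi^{-1}$, identify $\Phi_\xi\Phi^{-1}$ and
$\Phi_\xb\Phi^{-1}$ with the coefficients of a Lax pair, and appeal to its
compatibility condition. Meinel and Neugebauer \cite{MN} argue directly, for
complex conjugate branch points. They derive the equations of motion of the
$g$ points that solve a Jacobi inversion problem, compute the integrability
conditions, and identify the resulting coefficient by means of an interpolating
polynomial. The passage from their formula to theta functions is a further
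step \cite{Kor96}. Korotkin and Matveev \cite{KM} go through the Schlesinger
system. Klein, Korotkin and Shramchenko \cite{KKS} differentiate (\ref{sol0})
using the heat equation, Rauch's formulas, and Fay's identity with two of its
degenerations.

Our aim is a simpler proof of the main result of \cite{KKS}, their Theorem~1.
Write $|Y,Z|=Y_1Z_2-Y_2Z_1$ for $Y,Z\in\C^2$. Any four vectors obey the
Pl\"ucker relation
\begin{equation}\label{pluecker}
|A,B|\,|C,D|=|A,D|\,|C,B|-|A,C|\,|D,B| .
\end{equation}
We show that (\ref{ernst0}) is this relation for four explicit vectors $X$,
$\Psi$, $\Psi_\xi$, $\Psi_\xb$. No matrix is inverted, no linear system is
derived, no moving divisor is followed, and no theta identity beyond
quasi-periodicity is needed. The one substantial result we quote is Riemann's
theorem on the zeros of the theta function.

The statement in \cite{KKS} needs a correction, as de Leon \cite{dL} found.
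The reality condition printed there, $\B\pb+\qb\in\R^g$, has to be changed,
and (\ref{sol0}) needs a constant phase. We prove an identity valid for all
complex characteristics and deduce the corrected theorem from it, without the
assumption $\Tpq(0)\ne0$ of \cite{KKS}. We also give a counterexample to the
printed version, and show that the identity accounts for its valid cases.

The ingredients have precedents. Up to normalization and a square root, the
components of $\Psi$ and $X$ are the Baker--Akhiezer functions of
\cite{Kor88}; see also \cite[(3.10), (3.16)]{KR}. Computing a Wronskian from
its poles is a standard step of finite-gap theory \cite{DMN}. Our formulas for
$|\Psi_\xi,\Psi|$ and $|\Psi_\xb,\Psi|$, taken at the zeros of $\Psi_1$, are
equations (14) and (15) of \cite{MN}, which are cross-differentiated there as
well. The view of soliton equations as Pl\"ucker relations is Sato's
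\cite{Sato}, and determinant identities were applied to soliton solutions of
the Ernst equation in \cite{MSF}. Our contribution is the choice of four
vectors for which (\ref{pluecker}) is the Ernst equation itself.

Section 2 contains three lemmas on the curve. In section 3 we state the
theorem and prove the differential identity. Section 4 deals with the reality
conditions, and section 5 has some closing comments.

\section{Theta functions and Liouville's theorem on hyperelliptic curves}

\subsection{The curve and its periods}

Let $\Lc$ be the curve of genus $g\ge1$ with the equation
\begin{equation}\label{curve}
\mu^2=(\lambda-\xi)(\lambda-\xb)\prod_{j=1}^g(\lambda-E_j)(\lambda-F_j).
\end{equation}
The branch points are distinct, $E_j$ and $F_j$ do not depend on $\xi$, and
each pair $E_j,F_j$ is either real or complex conjugate. The cuts $[\xi,\xb]$
and $[E_j,F_j]$ are disjoint arcs, each symmetric about the real axis. The
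upper sheet contains the point $\infty^+$, where $\mu\sim\lambda^{g+1}$. We
take a canonical basis of cycles as in \cite{KKS}: $a_j$ goes around
$[E_j,F_j]$ on the upper sheet, and $b_j$ runs from $[\xi,\xb]$ to $[E_j,F_j]$
on one sheet and returns on the other. Let
$\omega=(\omega_1,\dots,\omega_g)$ be the holomorphic differentials with
$\oint_{a_j}\omega_k=\delta_{jk}$, and let $\B_{jk}=\oint_{b_j}\omega_k$.

Fix a path $\ell$ from $\xi$ to $\infty^+$ on the upper sheet, and put
\[
\ub=\int_\ell\omega,\qquad \hb=\ub+\bar\ub .
\]
The involution $\sigma(\lambda,\mu)=(\lambda,-\mu)$ changes the sign of
$\omega$, so the integral along $\sigma\ell$ is
$\int_\xi^{\infty^-}\omega=-\ub$. All our statements are local in $\xi$. The
cuts, the cycles and $\ell$ move continuously with it.

\begin{lemma}\label{lem:real}
The matrix $2\re\B$ has integer entries, and
$\hb\in(\frac12,\dots,\frac12)+\Z^g$. In particular $\re\B$ and $\hb$ are
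locally constant in $\xi$.
\end{lemma}
\begin{proof}
The map $\tau(\lambda,\mu)=(\bar\lambda,\bar\mu)$ preserves the upper sheet
and sends $a_j$ to $-a_j$. Comparing $a$-periods gives
$\overline{\tau^*\omega}=-\omega$. Hence
$2\re\int_c\omega=\int_{c-\tau c}\omega$ for every path $c$.

Since $\tau$ reverses intersection numbers, $b_j-\tau b_j$ has intersection
number zero with every $a_k$. It is therefore an integer combination of
$a$-cycles, which proves the first claim.

The path $\ell-\tau\ell$ joins $\xi$ to $\xb$ on the upper sheet, where all
periods of $\omega$ lie in $\Z^g$. Modulo $\Z^g$ we may replace it by one bank
of $[\xi,\xb]$. The integral along a bank is half the integral around this
cut, and a loop around the cut is homologous to $\pm(a_1+\dots+a_g)$.
\end{proof}

\subsection{Theta functions and their zeros}

For $\pb,\qb,\zb\in\C^g$ put
\begin{equation}\label{theta}
\Tpq(\zb)=\sum_{\mb\in\Z^g}\exp\{\pi i\langle\B(\mb+\pb),\mb+\pb\rangle
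+2\pi i\langle\mb+\pb,\zb+\qb\rangle\},
\end{equation}
and $\Theta=\Theta_{\mathbf{00}}$. With $\mathbf e_j$ the standard basis
vectors,
\begin{equation}\label{quasi}
\Tpq(\zb+\mathbf e_j)=e^{2\pi ip_j}\Tpq(\zb),\qquad
\Tpq(\zb+\B\mathbf e_j)=e^{-\pi i\B_{jj}-2\pi i(z_j+q_j)}\Tpq(\zb).
\end{equation}
From now on $\zb=\zb(P)=\int_\xi^P\omega$. Here $P$ is a point of the
universal covering of $\Lc$, that is, a class of paths starting at $\xi$. As
$\sigma$ fixes $\xi$, it acts on the covering, and
$\zb(\sigma P)=-\zb(P)$.

We use Riemann's theorem in the following form \cite[Ch.~VI]{FK}. The vector
$\mathbf K$ of Riemann constants varies continuously with the marked curve,
and $-2\mathbf K$ is the Abel image of a canonical divisor. If $D$ is a
non-special positive divisor of degree $g$, then
$\Theta(\zb(P)-\zb(D)-\mathbf K)$ has zero divisor $D$.

\begin{lemma}\label{lem:zeros}
There is a half-integer characteristic $\delta$, locally constant in $\xi$,
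such that $\Td$ is even and $\Td(\zb(P))$ has zero divisor $E_1+\dots+E_g$.
\end{lemma}
\begin{proof}
The holomorphic differentials are $f(\lambda)\,d\lambda/\mu$ with $f$ a
polynomial of degree less than $g$. So $D=E_1+\dots+E_g$ is non-special, and
$(2g-2)\xi$ is canonical. Thus $2\mathbf K$ is a period. So is $2\zb(D)$,
because $\sigma$ fixes each $E_j$. Let $\delta$ be the characteristic of the
half-period $-\zb(D)-\mathbf K$; it is locally constant by continuity. Then
$\Td(\zb)$ equals $\Theta(\zb-\zb(D)-\mathbf K)$ up to a factor without zeros.
Finally, $\Td$ is even or odd, and $\Td(0)\neq0$ because $\xi$ is not in $D$.
\end{proof}

\subsection{Odd functions}

Put $w=\mu/\prod_{j=1}^g(\lambda-E_j)$. Then $w\sim\lambda$ at $\infty^+$ and,
at fixed $\lambda$,
\begin{equation}\label{dw}
w_\xi=-\frac{w}{2(\lambda-\xi)},\qquad w_\xb=-\frac{w}{2(\lambda-\xb)} .
\end{equation}

\begin{lemma}\label{lem:liouville}
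Let $f$ be meromorphic on $\Lc$, with $f\circ\sigma=-f$. Suppose that at
finite points $f$ has no poles other than poles of order at most two at
$E_1,\dots,E_g$, and that $f/\lambda$ has a finite limit $c$ at $\infty^+$.
Then $f=cw$.
\end{lemma}
\begin{proof}
The quotient $f/w$ is invariant under $\sigma$, so it is a rational function
of $\lambda$. On $\Lc$ it has at most simple poles, all at branch points. But
a function of $\lambda$ has even order at a branch point. So $f/w$ has no
poles, and Liouville's theorem applies.
\end{proof}

\section{Ernst equation and the Pl\"ucker relation}

In the coordinates $\xi,\xb$, equation (\ref{ernst0}) reads
\begin{equation}\label{ernst}
(\Ec+\bar\Ec)\,\Delta\Ec=8\,\Ec_\xi\Ec_\xb,\qquad
\Delta=4\Big(\partial_\xi\partial_\xb
-\frac{\partial_\xi-\partial_\xb}{2(\xi-\xb)}\Big).
\end{equation}

\begin{theorem}\label{thm}
Let $\pb,\qb\in\C^g$ be independent of $\xi$, and put
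\begin{equation}\label{EE}
\Ec=\frac{\Tpq(\ub)}{\Tpq(-\ub)}
=\frac{\Tpq(\int_\xi^{\infty^+})}{\Tpq(\int_\xi^{\infty^-})},\qquad
\Ec^*=\frac{\Tpq(\ub-\hb)}{\Tpq(-\ub-\hb)} .
\end{equation}
\begin{itemize}
\item[\rm(a)] Wherever the two denominators are non-zero,
\begin{equation}\label{complex}
(\Ec+\Ec^*)\,\Delta\Ec=8\,\Ec_\xi\Ec_\xb .
\end{equation}
\item[\rm(b)] Assume the reality conditions
\begin{equation}\label{reality}
\pb\in\R^g,\qquad 2\re(\B\pb+\qb)+\diag(\re\B)\in\Z^g,
\end{equation}
where $\diag$ denotes the vector of diagonal entries. Then
$e^{-2\pi i\langle\pb,\hb\rangle}\Ec$ solves the Ernst equation
{\rm(\ref{ernst})} wherever $\Tpq(\int_\xi^{\infty^-})\neq0$.
\end{itemize}
\end{theorem}

If $2\langle\pb,\hb\rangle\in\Z$, for instance if $\pb=0$, the constant phase
is $\pm1$ and may be omitted. For $\hb=(\frac12,\dots,\frac12)$ it is the
phase of \cite{dL}, and the conditions of \cite{dL} imply (\ref{reality}).
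Part (a) holds for every path of integration: by (\ref{quasi}), adding a
period to $\ub$ while keeping $\hb$ multiplies $\Ec$ and $\Ec^*$ by the same
constant.

This section proves (a); part (b) is proved in section 4.1. Let
$r=\sqrt{(\lambda-\xi)(\lambda-\xb)}$. The radicand has double zeros and poles
on $\Lc$, so $r$ is meromorphic on the covering. We take the branch with
$r\sim\lambda$ at the end of $\ell$. Define
\begin{align*}
\Psi&=\frac{\Td(\ub)}{\Td(\zb)\,\Tpq(-\ub)}
\begin{pmatrix}\Tpq(\zb)\\ \Tpq(-\zb)\end{pmatrix},\\
X&=\frac{r\,\Td(\ub)}{\Td(\zb)\,\Tpq(-\ub-\hb)}
\begin{pmatrix}\Tpq(\zb-\hb)\\ -\Tpq(-\zb-\hb)\end{pmatrix}.
\end{align*}
Note that $\Td(\ub)\neq0$ by lemma \ref{lem:zeros}. Derivatives with respect
to $\xi$ and $\xb$ are taken at fixed $\lambda$.

\begin{lemma}\label{lem:vectors}
The vectors $X$, $\Psi$, $\Psi_\xi$, $\Psi_\xb$ have the following properties.
\begin{itemize}
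\item[\rm(i)] The determinant of any two of them is single-valued on $\Lc$ and
odd under $\sigma$.
\item[\rm(ii)] They have at most simple poles at $E_1,\dots,E_g$. The only
other possible poles at finite points are a simple pole of $\Psi_\xi$ at $\xi$
and a simple pole of $\Psi_\xb$ at $\xb$. The vector $X$ vanishes at $\xi$
and at $\xb$.
\item[\rm(iii)] At the end of $\ell$,
\[
\frac{X}{\lambda}=\begin{pmatrix}\Ec^*\\-1\end{pmatrix},\quad
\Psi=\begin{pmatrix}\Ec\\1\end{pmatrix},\quad
\Psi_\xi=\begin{pmatrix}\Ec_\xi\\0\end{pmatrix},\quad
\Psi_\xb=\begin{pmatrix}\Ec_\xb\\0\end{pmatrix}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) By (\ref{quasi}), continuation along a cycle multiplies
$\Tpq(\zb)/\Td(\zb)$ by a number $\kappa$ that does not depend on $\xi$. Since
$\Td$ is even, $\Psi$ is multiplied by the diagonal matrix with entries
$\kappa,\kappa^{-1}$. Hence so are $\Psi_\xi$ and $\Psi_\xb$. The same holds
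for $X$. Indeed, the shift by $\hb$ contributes an extra factor $1$ along
$a_j$ and $e^{\pm2\pi ih_j}=-1$ along $b_j$. The factor $r$ contributes the
same signs, since $a_j$ avoids the cut $[\xi,\xb]$ and $b_j$ crosses it once.
So the determinants are single-valued. They are odd because $\sigma$ changes
the signs of $\zb$ and $r$, and thus exchanges the two components of each
vector.

(ii), (iii) For $X$ and $\Psi$, the claims follow from the definitions and
lemma \ref{lem:zeros}. For the derivatives, use the local parameter
$t=\lambda$ at an ordinary point, $t=1/\lambda$ at infinity, and
$t=\sqrt{\lambda-e}$ at a branch point $e$. The form of the holomorphic
differentials shows that $\zb$ is holomorphic in $t$ and real-analytic in
$(t,\xi)$, and that $\B$ and $\ub$ are real-analytic in $\xi$. So $\Psi$ has
the same regularity as $\zb$, except at $E_j$, where $t\Psi$ has it. The
parameter $t$ is independent of $\xi$ and $\xb$, with two exceptions:
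$t_\xi=-1/(2t)$ at $e=\xi$, and $t_\xb=-1/(2t)$ at $e=\xb$. The chain rule
now gives the remaining claims.
\end{proof}

\subsection{First derivatives of the Ernst potential}

\begin{proposition}\label{prop:five}
We have
\begin{align}
|X,\Psi|&=(\Ec+\Ec^*)\,w,\label{d0}\\
|X,\Psi_\xi|=(\lambda-\xi)\,|\Psi_\xi,\Psi|&=\Ec_\xi\,w,\label{d1}\\
|X,\Psi_\xb|=(\lambda-\xb)\,|\Psi_\xb,\Psi|&=\Ec_\xb\,w.\label{d2}
\end{align}
\end{proposition}
\begin{proof}
Apply lemma \ref{lem:liouville} to each of the five functions on the left.
They are odd by (i). By (ii), their only finite poles are at the $E_j$ and
have order at most two: the pole of $\Psi_\xi$ at $\xi$ is cancelled by $X$ or
by $\lambda-\xi$, and likewise at $\xb$. The constants $c$ are read off from
(iii).
\end{proof}

\subsection{The Laplacian of the Ernst potential}

\begin{proposition}\label{prop:sixth}
The sixth determinant is
\begin{equation}\label{d3}
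|\Psi_\xi,\Psi_\xb|=\frac{w}{8}
\Big(\frac1{\lambda-\xi}-\frac1{\lambda-\xb}\Big)\Delta\Ec .
\end{equation}
\end{proposition}
\begin{proof}
In the first line below, the terms containing $\Psi_{\xi\xb}$ cancel. Using
(\ref{d1}), (\ref{d2}) and (\ref{dw}), we obtain
\begin{align*}
2|\Psi_\xi,\Psi_\xb|
&=\partial_\xb|\Psi_\xi,\Psi|-\partial_\xi|\Psi_\xb,\Psi|
=\partial_\xb\frac{\Ec_\xi w}{\lambda-\xi}
-\partial_\xi\frac{\Ec_\xb w}{\lambda-\xb}\\
&=\frac{w}{(\lambda-\xi)(\lambda-\xb)}
\Big((\xi-\xb)\,\Ec_{\xi\xb}-\frac{\Ec_\xi-\Ec_\xb}{2}\Big).
\end{align*}
The last bracket equals $\frac14(\xi-\xb)\Delta\Ec$.
\end{proof}

\subsection{The Pl\"ucker relation}

For our four vectors, (\ref{pluecker}) reads
\[
|X,\Psi|\,|\Psi_\xi,\Psi_\xb|
=|X,\Psi_\xb|\,|\Psi_\xi,\Psi|-|X,\Psi_\xi|\,|\Psi_\xb,\Psi| .
\]
Insert (\ref{d0})--(\ref{d3}) and cancel the common factor
$w^2\big(\frac1{\lambda-\xi}-\frac1{\lambda-\xb}\big)$. What remains is
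$\frac18(\Ec+\Ec^*)\Delta\Ec=\Ec_\xi\Ec_\xb$. This proves part (a) of
theorem~\ref{thm}.\hfill$\diamond$

\section{Reality conditions}

\subsection{Complex conjugate of the Ernst potential}

\begin{proof}[Proof of theorem \ref{thm}(b)]
The computation is essentially that of \cite{dL}. Put $R=\re\B$ and
$\nb=\mb+\pb\in\R^g$. For any $\mathbf v\in\C^g$, the conjugate of the
$\mb$-th term of $\Tpq(\mathbf v)$ is the $\mb$-th term of
$\Tpq(-\bar{\mathbf v})$ multiplied by $e^{-2\pi is(\mb)}$, where
\[
s(\mb)=\langle R\nb,\nb\rangle+2\langle\nb,\re\qb\rangle
=s(0)+\langle R\mb,\mb\rangle+2\langle\mb,\re(\B\pb+\qb)\rangle .
\]
Since $2R$ is a symmetric integer matrix,
$\langle R\mb,\mb\rangle\equiv\langle\mb,\diag R\rangle$ modulo $\Z$. So
(\ref{reality}) gives $s(\mb)\equiv s(0)$, and
\[
\overline{\Tpq(\mathbf v)}=e^{-2\pi is(0)}\,\Tpq(-\bar{\mathbf v}).
\]
Let $c=e^{-2\pi i\langle\pb,\hb\rangle}$. From $\bar\ub=\hb-\ub$,
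$2\hb\in\Z^g$ and (\ref{quasi}) we get
\[
\Tpq(-\bar\ub)=\Tpq(\ub-\hb),\qquad
\Tpq(\bar\ub)=c^{-2}\,\Tpq(-\ub-\hb).
\]
Hence the two denominators in (\ref{EE}) vanish together, and
$\bar\Ec=c^2\Ec^*$. As $|c|=1$, this means $\overline{c\Ec}=c\Ec^*$.
Multiplying (\ref{complex}) by $c^2$ gives the Ernst equation for $c\Ec$.
\end{proof}

\subsection{The condition $\B\pb+\qb\in\R^g$}

This subsection is not part of the proof. It explains why we have departed
from the wording of \cite{KKS}. The first point is that nothing is lost by
passing through (\ref{complex}).

\begin{proposition}\label{prop:iff}
Let $\pb,\qb\in\C^g$. On a connected open set where the denominators in
{\rm(\ref{EE})} are non-zero, a non-constant $\Ec$ solves the Ernst equation
if and only if $\Ec^*=\bar\Ec$.
\end{proposition}
\begin{proof}
Sufficiency follows from theorem \ref{thm}(a). Conversely, (\ref{ernst}) and
(\ref{complex}) give $(\Ec^*-\bar\Ec)\Delta\Ec=0$, and both factors are
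real-analytic. If $\Delta\Ec\equiv0$, then by (\ref{complex}) one of
$\Ec_\xi,\Ec_\xb$ vanishes identically. The equation $\Delta\Ec=0$ then forces
the other to vanish too, so $\Ec$ is constant.
\end{proof}

The second point is that the printed condition is not sufficient. Take $g=1$
and $F_1=\bar E_1$, and let $b_1$ be a lift of the real axis, so that $\B$ is
imaginary. Take $p=0$ and $q=1/8$; then $\B p+q$ is real. The zeros of
$\Theta$ have real part in $\frac12+\Z$, while $\re u\in\frac14+\frac12\Z$. So
$\Theta(q)$ and the four theta values in (\ref{EE}) are non-zero. Since
$\overline{\Theta(v)}=\Theta(\bar v)$, we have
\[
\bar\Ec=\frac{\Theta(q+h-u)}{\Theta(q-h+u)}=\frac1{\Ec^*} .
\]
Suppose $\Ec$ solved the Ernst equation on a disc. By proposition
\ref{prop:iff}, either $\Ec$ is constant or $\bar\Ec^2=1$, so it is constant
in both cases. By (\ref{d1}), the ratio
$\Psi_1/\Psi_2=\Theta(q+z)/\Theta(q-z)$ then has zero $\xi$-derivative. But
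near $\xi$ this ratio is $1+\alpha\sqrt{\lambda-\xi}+O(\lambda-\xi)$, where
$\alpha$ is a non-zero multiple of $\Theta'(1/8)$, and $\Theta'(1/8)<0$ by
Jacobi's product formula. Its $\xi$-derivative therefore has a pole, a
contradiction.

\section{Outlook}

Each term of the Ernst equation has appeared above as a $2\times2$
determinant. Theta functions served only to produce vectors with the
properties in lemma \ref{lem:vectors}; the rest of section 3 uses those
properties alone. We have not treated the metric functions $A$ and $e^{2k}$,
whose formulas are separate results of \cite{KKS}. It is natural to ask
whether they too can be read off from these determinants, and whether
Pl\"ucker relations for $3\times3$ determinants play the same role for the
Einstein--Maxwell equations.

\end{document}
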